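\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title[A short proof of the cominuscule Chevalley formula]
{A short proof of the Chevalley formula in cominuscule quantum
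  $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof, with no separation into Lie types, of the
  Chevalley formula of Buch, Chaput, Mihalcea, and Perrin for the
  equivariant quantum $K$-theory of a cominuscule flag variety.  The
  quantum terms come from one explicit birational map, which lowers
  the degree of a rational curve by one.  The classical terms come
  from a recursion in which each step applies a Demazure operator to a
  single monomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $X = G/P$ be a cominuscule flag variety, and let $\QK_T(X)$ be its
equivariant quantum $K$-theory ring in the sense of Givental and Lee
\cite{givental, lee}.  Buch, Chaput, Mihalcea, and Perrin found an
explicit formula for the product in this ring of a Schubert class with
the class $J$ of the ideal sheaf of the Schubert divisor
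\cite[Thm.~3.9]{chevalley}.  The purpose of this paper is to derive
their formula directly from the definition of the quantum product.

The original proof has three main ingredients.  The first is that all
three-point Gromov-Witten invariants of positive degree vanish when one
argument is $J$.  This is deduced from the `quantum equals classical'
theorem for projected Gromov-Witten varieties \cite{projected}, which
builds on the rationality results of \cite{buch.mihalcea,
  chaput.perrin}.  The second is that the two-point invariants of any
degree are obtained by iterating those of degree one, which comes from
the theory of curve neighborhoods \cite{cmp, finiteness}.  The third
is the Chevalley formula for the equivariant $K$-theory of $X$.  This
is a case of a theorem of Lenart and Postnikov
\cite{lenart.postnikov}, and it is reproved in \cite{chevalley} with
separate arguments for minuscule varieties, Lagrangian Grassmannians,
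and odd quadrics.

Later proofs pass through semi-infinite flag manifolds and Kato's
comparison of their $K$-groups with quantum $K$-theory
\cite{kato:loop, kato:partial}.  Kouno, Naito, and Sagaki treated
minuscule varieties in this way \cite{kns}, and Grassmannians of types
A and C were treated in \cite{klns} starting from the Chevalley
formula for $G/B$ \cite{lns}.  From the formula for $G/B$, Lenart,
Naito, Sagaki, and Xu obtained a divisor axiom that extends the first
ingredient to all fundamental weights that take the value one on the
coroot of the highest root \cite{lnsx}.  Some non-cominuscule cases of
this axiom had been proved by showing that certain Gromov-Witten
varieties are rationally connected \cite{xu, bpx}.  Summers has
restated the cominuscule formula in terms of quantum ideal sheaves
\cite{summers}.

We obtain the first two ingredients together from one identity of
polynomials.  Embed $X$ in $\bP(V)$, where $V$ is the corresponding
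fundamental representation.  A highest root vector $E$ of $\Lie(G)$
satisfies $E^2=0$ on $V$, so that $(t+cE)(t-cE) = t^2$.  It follows
that a general curve $f(t)$ of degree $d$ that starts at the point
$1.P$ has a unique factorization $f(t) = (t+cE)\,y(t)$, where $y(t)$
is a curve of degree $d-1$.  As $c$ varies, the point $f(\infty)$
stays fixed while $f(1)$ moves along a line.  Both ingredients are
thereby reduced to the cohomology of $\cO_{\bP^1}(-1)$ and
$\cO_{\bP^1}$.  We prove the third ingredient by a short induction
that is the same in all types.

The results that we quote are standard properties of Schubert
varieties and Demazure operators, the fact that the Kontsevich spaces
of $X$ are irreducible with quotient singularities, and Proctor's
description of the Bruhat order of $X$.  We do not use the quantum
equals classical theorem, any rational connectedness or earlier result
about curve neighborhoods, or any earlier Chevalley formula in
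$K$-theory.

Several ideas are borrowed.  The division of the formula into
Corollary~\ref{cor:product}, Theorem~\ref{thm:classical}, and
Lemma~\ref{lemma:theta} is that of \cite{chevalley}, and our
contribution lies in the proofs of these statements.  Reduction to the
class of a point by left Demazure operators is a familiar device; see
Mihalcea, Naruse, and Su \cite{mns} for its history and its use in
quantum $K$-theory.  Demazure recursions for Chevalley coefficients
also appear in \cite{kns}.  The loops $1+cE/t$ form a root subgroup
attached to the affine node of the Dynkin diagram, so our
factorization can be regarded as an elementary instance of the loop
group symmetry that underlies \cite{belkale, kato:loop, chow.leung}.
We do not know of an earlier use of it to compute these Gromov-Witten
invariants.

Section~\ref{sec:qk} fixes notation and lists the general facts that
we need.  Section~\ref{sec:comin} proves the Chevalley formula,
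Theorem~\ref{thm:main}, from one geometric statement, and this
statement is established in Section~\ref{sec:geom}.  The independent
result of \cite[\S5]{chevalley}, that products with divisors determine
the ring, is not discussed here.

\section{Quantum $K$-theory of flag varieties}\label{sec:qk}

\subsection{Equivariant $K$-theory}

We work over $\C$.  For a projective variety $Y$ with an action of a
torus $T$, let $K^T(Y)$ be the Grothendieck ring of equivariant vector
bundles.  We identify it with the Grothendieck group of equivariant
coherent sheaves when $Y$ is smooth.  Let $\Gamma$ be the
representation ring of $T$, write $e^\la \in \Gamma$ for the class of
a character $\la$, and let $\chi : K^T(Y) \to \Gamma$ be the sheaf
Euler characteristic.

Let $f : Z \to Y$ and $f' : Z' \to Y$ be equivariant morphisms from
irreducible projective varieties with rational singularities.  If some
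equivariant birational map $Z \dashrightarrow Z'$ identifies $f$ with
$f'$, then
\begin{equation}\label{eqn:birat}
  f_*[\cO_Z] \ = \ f'_*[\cO_{Z'}] \,.
\end{equation}
Indeed, both sides can be computed on an equivariant resolution of the
closure of the graph of the birational map.

\subsection{Schubert varieties}\label{sec:schubert}

Let $X = G/P$, where $P$ is a maximal parabolic subgroup of a
semisimple group $G$.  Since $G$ acts on $X$ through one simple factor
of its adjoint group, there is no loss in assuming that $G$ is simple
and simply connected.  Choose a maximal torus and a Borel subgroup
$T \subset B \subset P$, with opposite Borel subgroup $B^-$, Weyl
group $W$, roots $\Phi$, simple roots $\Delta$, and highest root
$\rho$.  The invariant inner product is normalized by
$(\rho,\rho)=2$.  We set $\al^\vee = 2\al/(\al,\al)$, and we call a
root $\al$ \emph{short} if $(\al,\al)<2$.  Let $\ga \in \Delta$ be the
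simple root that defines $P$, and let $\om$ be its fundamental weight.

Let $W^P$ be the set of minimal representatives for $W/W_P$, with the
Bruhat order.  An element $u \in W^P$ is determined by the weight
$u\om$, and if $u \leq w$, then $u\om - w\om$ is a sum of simple
roots.  The Schubert varieties $X_w = \overline{Bw.P}$ and
$X^u = \overline{B^-u.P}$ have rational singularities, and each of the
families $\cO_w = [\cO_{X_w}]$ and $\cO^u = [\cO_{X^u}]$ is a
$\Gamma$-basis of $K^T(X)$.  In particular, $\cO_1$ is the class of
the point $X_1 = \{1.P\}$.  The varieties $X^u$ and $X_w$ meet if and
only if $u \leq w$, and
\begin{equation}\label{eqn:pairing}
  \chi(\cO^u \cdot \cO_w) \ = \
  \begin{cases} 1 & \text{if $u \leq w$,} \\ 0 & \text{otherwise.}
  \end{cases}
\end{equation}
For $u=w$ they meet transversally in the point $u.P$.  See
\cite{brion} for these facts.  The longest element $w_0 \in W$ defines
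an order-reversing involution $u \mapsto u^\vee$ of $W^P$ by
$w_0.X^u = X_{u^\vee}$.

Let $V$ be the irreducible representation of highest weight $\om$, and
embed $X$ in $\bP(V)$ as the orbit of the highest weight line.  Set
$h = [\cO_X(-1)]$.  The restriction of $h$ to $u.P$ is $e^{u\om}$.
The divisor $X^{s_\ga}$ is cut out by a linear form of weight $-\om$,
so the class $J = 1 - \cO^{s_\ga}$ and its restriction $J_u$ to $u.P$
are given by
\[
  J = e^{-\om}\, h \qquad\text{and}\qquad J_u = e^{u\om-\om} \,.
\]

\subsection{Demazure operators}

Left translation gives an action of $W$ on $K^T(X)$ by ring
automorphisms, with $w.e^\la = e^{w\la}$ and
$w.[\cO_Y] = [\cO_{w.Y}]$ for any $T$-stable closed subvariety $Y$.
This action fixes $h$, and it commutes with pullback and pushforward
along $G$-equivariant maps.  For $\al \in \Phi$ consider the operator
\[
  \partial_\al \ = \ \frac{1}{1-e^\al}\,(1 - e^\al s_\al) \,,
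\]
which acts on both $\Gamma$ and $K^T(X)$.  The definition gives
\begin{equation}\label{eqn:monomial}
  \partial_\al(e^\la) = 0 \ \text{ if } (\la,\al^\vee)=1 \,,
  \qquad
  \partial_\al(e^\la) = -e^{\la-\al} \ \text{ if } (\la,\al^\vee)=2 \,,
\end{equation}
as well as
\begin{equation}\label{eqn:through}
  \chi(\sigma \cdot \partial_\al \tau) \ = \
  \partial_\al\, \chi(\sigma \cdot \tau)
  \qquad \text{whenever } s_\al.\sigma = \sigma \,.
\end{equation}

For $\be \in \Delta$, let $P_\be \supset B$ and $P_{-\be} \supset B^-$
be the minimal parabolic subgroups that contain $s_\be$.  Let
$u \in W^P$.  If $(u\om,\be) \neq 0$, then $s_\be u \in W^P$.  If
$(u\om,\be) > 0$, then $s_\be u$ covers $u$, and we have
$P_\be.X_u = X_{s_\be u}$ and $P_{-\be}.X^{s_\be u} = X^u$.  The
variety $X_u$ is $P_\be$-stable when $(u\om,\be) \leq 0$, and $X^u$ is
$P_{-\be}$-stable when $(u\om,\be) \geq 0$.  Demazure's formula
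\cite{demazure}, in its left-handed form \cite{mns}, states that
\begin{equation}\label{eqn:demazure}
  \partial_\be\, \cO_u = [\cO_{P_\be.X_u}]
  \qquad\text{and}\qquad
  \partial_{-\be}\, \cO^u = [\cO_{P_{-\be}.X^u}] \,.
\end{equation}

\begin{lemma}\label{lemma:point}
  A $\Gamma$-linear endomorphism of $K^T(X)$ that commutes with $W$ is
  determined by its value on $\cO_1$.
\end{lemma}
\begin{proof}
  It commutes with the operators $\partial_\be$, and by
  \eqref{eqn:demazure} these produce every class $\cO_w$ from $\cO_1$.
\end{proof}

\subsection{Quantum $K$-theory}

For $d \geq 0$, the Kontsevich space $M_d = \Mb_{0,3}(X,d)$ is an
irreducible projective variety \cite{thomsen, kim.pandharipande}.  It
has finite quotient singularities \cite{fulton.pandharipande}, which
are rational.  We name the marked points $0$, $1$, $\infty$, and write
$\ev_0, \ev_1, \ev_\infty : M_d \to X$ for the evaluation maps.  The
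stable maps with irreducible domain form a dense open subset
$M_d^\circ$, which is the variety of morphisms $\bP^1 \to X$ of degree
$d$.  Notice that $M_0 = X$.

Since $\ev_0$ is $G$-equivariant and $G \to X$ has local sections,
$\ev_0$ is a Zariski locally trivial fibration.  It follows that
$M_d(X_w) = \ev_0^{-1}(X_w)$ is irreducible with rational
singularities, that it meets $M_d^\circ$, and that its structure sheaf
has class $\ev_0^*\cO_w$.

For $\sigma, \tau \in K^T(X)$ we set
\[
  \sigma \odot_d \tau \ = \
  (\ev_\infty)_*(\ev_1^*\sigma \cdot \ev_0^*\tau)
  \qquad\text{and}\qquad
  \psi_d(\tau) \ = \ 1 \odot_d \tau \,.
\]
Thus $\sigma \odot_0 \tau = \sigma\cdot\tau$, and $\psi_0$ is the
identity.  The three-point Gromov-Witten invariants of $X$ are the
elements $\chi((\sigma \odot_d \tau)\cdot \eta)$ of $\Gamma$, and the
two-point invariants are obtained by taking $\sigma=1$.  The
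definition \cite{givental, lee} of the product $\star$ on
$\QK_T(X) = K^T(X) \otimes_\Gamma \Gamma[[q]]$ can therefore be
written as
\begin{equation}\label{eqn:product}
  \Big( \sum_{d \geq 0} q^d\, \psi_d \Big) (\sigma \star \tau)
  \ = \ \sum_{d \geq 0} q^d\, \sigma \odot_d \tau \,.
\end{equation}
The maps $\psi_d$ and $\tau \mapsto h \odot_d \tau$ are
$\Gamma$-linear and commute with $W$.  We abbreviate $\psi = \psi_1$.
The symmetry among the marked points shows that
$\chi(\psi(\sigma)\cdot\tau) = \chi(\sigma\cdot\psi(\tau))$.  Finally,
for a closed subset $Y \subset X$ we let
$\Gamma_1(Y) = \ev_\infty(\ev_0^{-1}(Y))$ be the union of the lines in
$X$ that meet $Y$.

\section{Cominuscule varieties}\label{sec:comin}

\subsection{Bruhat order}

Throughout this section $X$ is \emph{cominuscule}, which means that
$\ga$ has coefficient one in $\rho$.  Then
$(\ga,\ga)/2 = (\om,\rho^\vee)$ is an integer, and so is equal to one.
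Hence $(\om,\al)$ is the coefficient of $\ga$ in $\al$, and
\begin{equation}\label{eqn:three}
  (u\om,\al) \in \{-1,0,1\} \qquad
  \text{for all $u \in W$ and $\al \in \Phi$.}
\end{equation}
Type $\mathrm{G}_2$ does not occur, so short roots satisfy
$(\al,\al)=1$.  We will use Proctor's theorem that the Bruhat order
makes $W^P$ a distributive lattice, in which every cover of an element
$u$ has the form $s_\be u$ with $\be \in \Delta$ \cite{proctor,
  stembridge}.  The covers of $u$ are thus indexed by the set
\[
  A(u) \ = \ \{ \be \in \Delta \mid (u\om,\be) = 1 \} \,.
\]

For $u \leq w$ in $W^P$ write $w/u = wu^{-1}$.  Following
\cite{chevalley}, we call $w/u$ a \emph{rook strip} if
$w/u = \prod_{\be \in S} s_\be$ for a set $S$ of pairwise orthogonal
simple roots, and a \emph{short rook strip} if in addition all roots
in $S$ are short.  The set $S$ may be empty, and both terms include
the condition $u \leq w$.  We set
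$\delta(w/u) = \sum_{\be \in S} \be$.

\begin{lemma}\label{lemma:rook}
  The roots in $A(u)$ are pairwise orthogonal, and the elements
  $w \in W^P$ for which $w/u$ is a rook strip are the products
  $u_S = (\prod_{\be \in S} s_\be)\, u$ with $S \subset A(u)$.  The
  M\"obius function $\mu(u,w)$ of $W^P$ is equal to $(-1)^{\ell(w/u)}$
  if $w/u$ is a rook strip, and is zero otherwise.
\end{lemma}
\begin{proof}
  The sum of two distinct non-orthogonal roots in $A(u)$ would be a
  root that violates \eqref{eqn:three}.  The reflections in $S$ can
  therefore be applied to $u$ in any order, and each step is a cover.
  Conversely, if $w/u = \prod_{\be\in S} s_\be$ is a rook strip, then
  $u\om - w\om = \sum_{\be \in S} (u\om,\be^\vee)\,\be$ has
  non-negative coefficients, so $w = u_{S \cap A(u)}$.

  In a finite distributive lattice, the join of $k$ distinct covers of
  $u$ lies $k$ steps above $u$, the function $\mu(u,-)$ takes the
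  value $(-1)^k$ on this join, and it vanishes on elements that are
  not such joins \cite[Ex.~3.9.6]{stanley}.  Comparing lengths, we see
  that the join of the covers $s_\be u$ for $\be \in S$ is $u_S$.
\end{proof}

\subsection{Quantum $K$-theory}

Let $z_1 \in W^P$ be the representative of $s_\rho W_P$, so that
$z_1\om = \om - \rho$.  Everything that we need to know about curves
in $X$ is contained in the next statement, which is proved in
Section~\ref{sec:geom}.

\begin{thm}\label{thm:geom}
  We have $\Gamma_1(X_1) = X_{z_1}$, and for every $d \geq 1$ we have
  \[
    h \odot_d \cO_1 = 0 \qquad\text{and}\qquad
    \psi_d(\cO_1) = \psi_{d-1}(\cO_{z_1}) \,.
  \]
\end{thm}

\begin{cor}\label{cor:product}
  For $\tau \in K^T(X)$ we have
  $J \star \tau = (1 - q\psi)(J \cdot \tau)$.
\end{cor}
\begin{proof}
  The case $d=1$ of the theorem gives $\psi(\cO_1) = \cO_{z_1}$.  By
  Lemma~\ref{lemma:point} we obtain $\psi_d = \psi_{d-1}\psi$ and
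  $h \odot_d \tau = 0$ for all $d \geq 1$.  Since $J = e^{-\om}h$,
  equation \eqref{eqn:product} becomes
  $(1-q\psi)^{-1}(J \star \tau) = J \cdot \tau$.
\end{proof}

\subsection{Line neighborhoods}

We next describe the action of $\psi$ on Schubert classes.

\begin{lemma}\label{lemma:nbhd}
  {\rm(a)} For $u,w \in W^P$ there are elements $w(1), u(-1) \in W^P$
  such that $\Gamma_1(X_w) = X_{w(1)}$ and
  $\Gamma_1(X^u) = X^{u(-1)}$.  They satisfy
  $\psi(\cO_w) = \cO_{w(1)}$, $\psi(\cO^u) = \cO^{u(-1)}$, and
  $w(1) \geq z_1$.\smallskip

  \noindent{\rm(b)} The map $u \mapsto u(-1)$ restricts to an
  isomorphism of Bruhat intervals $[z_1,1^\vee] \to [1,z_1^\vee]$.
\end{lemma}
\begin{proof}
  Write $X_w = P_{\be_k} \cdots P_{\be_1}.X_1$.  Since $\Gamma_1$
  commutes with translations and $\psi$ commutes with Demazure
  operators, Theorem~\ref{thm:geom} gives
  \[
    \Gamma_1(X_w) = P_{\be_k} \cdots P_{\be_1}.X_{z_1}
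    \qquad\text{and}\qquad
    \psi(\cO_w) = \partial_{\be_k} \cdots \partial_{\be_1} \cO_{z_1} \,.
  \]
  Part (a) follows from \eqref{eqn:demazure} and translation by $w_0$.
  The sequence $\be_1,\dots,\be_k$ is arbitrary and all covers are
  given by simple reflections, so the image of $w \mapsto w(1)$ is the
  whole interval $[z_1,1^\vee]$.  After translating by $w_0$, the
  image of $u \mapsto u(-1)$ is $[1,z_1^\vee]$.  Both maps preserve
  the order, and
  \[
    u(-1) \leq w \iff u \leq w(1) \,,
  \]
  because each side says that some line meets both $X^u$ and $X_w$.
  The two maps thus form a Galois connection, so they restrict to
  inverse isomorphisms between their images.
\end{proof}

\begin{remark}
  The isomorphism in (b) is given explicitly by $u(-1) = u/z_1$.  In
  fact, let $s_{\be_k} \cdots s_{\be_1}$ be a reduced word for
  $u/z_1$, and define $w$ as in the proof.  Then $w(1)=u$, so
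  $u(-1) \leq w$.  Since $\ell(w) \leq k = \ell(u(-1))$ by (b), we
  obtain $u(-1) = w = s_{\be_k} \cdots s_{\be_1}$.
\end{remark}

\subsection{Chevalley formula for $K^T(X)$}

As in \cite{chevalley}, define $\Gamma$-linear endomorphisms
$\theta_0$ and $\phi$ of $K^T(X)$ by
\begin{align*}
  \theta_0(\cO^u) \ &= \sum_{w/u \text{ rook strip}}
  (-1)^{\ell(w/u)}\, \cO^w \,, \\
  \phi(\cO^u) \ &= \sum_{w/u \text{ short rook strip}}
  (-1)^{\ell(w/u)}\, e^{-\delta(w/u)}\, \cO^w \,.
\end{align*}
Lemma~\ref{lemma:rook} says that
$\theta_0(\cO^u) = \sum_w \mu(u,w)\, \cO^w$, so \eqref{eqn:pairing}
gives
\begin{equation}\label{eqn:dual}
  \chi(\theta_0(\cO^u) \cdot \cO_v) \ = \
  \sum_{u \leq w \leq v} \mu(u,w) \ = \ \delta_{u,v} \,.
\end{equation}
The lemma also shows that a short rook strip satisfies
$u\om - w\om = 2\,\delta(w/u)$.  In this case the midpoint
$(u\om+w\om)/2 = u\om - \delta(w/u)$ is an integral weight.

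\begin{thm}\label{thm:classical}
  For $u,w \in W^P$, the element
  $C(u,w) = \chi(h \cdot \cO^u \cdot \cO_w)$ is given by
  \[
    C(u,w) \ = \ \begin{cases}
      (-1)^{\ell(w/u)}\, e^{(u\om+w\om)/2} &
      \text{if $w/u$ is a short rook strip,} \\
      0 & \text{otherwise.}
    \end{cases}
  \]
  Equivalently, $J \cdot \cO^u = J_u\, \theta_0(\phi(\cO^u))$.
\end{thm}
\begin{proof}
  The two statements are equivalent because \eqref{eqn:dual} implies
  that $J \cdot \cO^u = e^{-\om} \sum_w C(u,w)\, \theta_0(\cO^w)$.  We
  prove the first by induction on $\ell(w)-\ell(u)$.  It holds if
  $u \not\leq w$ or $u=w$, since $\cO^u \cdot \cO_w$ is then zero or
  the class of the point $u.P$.

  Assume that $u<w$.  Then $u\om-w\om$ is a non-zero sum of simple
  roots.  Its inner product with itself is positive, so we can choose
  $\be \in \Delta$ with $(u\om,\be) > (w\om,\be)$.  By
  \eqref{eqn:three} there are two possibilities, and we set
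  \[
    (u',w',\al) \ = \ \begin{cases}
      (u,\ s_\be w,\ \be) &
      \text{if $(w\om,\be)=-1$ and $(u\om,\be) \geq 0$,} \\
      (s_\be u,\ w,\ -\be) &
      \text{if $(w\om,\be)=0$ and $(u\om,\be) = 1$.}
    \end{cases}
  \]
  In the first case $\cO_w = \partial_\al \cO_{w'}$ and $s_\be$ fixes
  $h \cdot \cO^u$.  In the second case $\cO^u = \partial_\al \cO^{u'}$
  and $s_\be$ fixes $h \cdot \cO_w$.  Either way, \eqref{eqn:through}
  gives
  \[
    C(u,w) \ = \ \partial_\al\, C(u',w') \,,
  \]
  and the induction hypothesis applies to $C(u',w')$.  Set
  $\la = (u'\om+w'\om)/2$ and
  \[
    k \ = \ (\la,\al^\vee) \ = \
    \frac{(u\om-w\om,\be)}{(\be,\be)} \ \in \ \{\tfrac12, 1, 2\} \,.
  \]

  Suppose that $k<2$.  If $C(u',w') \neq 0$, then $\la$ is integral
  and $C(u',w') = \pm e^\la$, so $k=1$.  It therefore follows from
  \eqref{eqn:monomial} that $C(u,w)=0$.  This is the required value.
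  Indeed, if $w = u_S$ for a set $S \subset A(u)$ of short roots, then
  $u\om-w\om = 2\sum_{\be' \in S} \be'$.  Distinct simple roots have
  non-positive inner product, so this would force $\be \in S$ and
  $k=2$.

  Suppose that $k=2$.  Then $\be$ is a short root in $A(u)$ and
  $(w\om,\be)=-1$, so we are in the first case and $(w'\om,\be)=1$.
  For $S \subset A(u)$, the number $(u_S\,\om,\be)$ is $-1$ if
  $\be \in S$ and $1$ otherwise.  Hence $w/u$ is a short rook strip if
  and only if $w'/u$ is one, the two sets of roots differing by $\be$.
  The result follows, since
  $\partial_\be(e^\la) = -e^{\la-\be} = -e^{(u\om+w\om)/2}$ when $\la$
  is integral.
\end{proof}

\subsection{Chevalley formula for $\QK_T(X)$}

The quantum terms involve one more $\Gamma$-linear map from
\cite{chevalley}.  It is defined by $\theta_1(\cO^u) = 0$ for
$u \not\geq z_1$, and by
\[
  \theta_1(\cO^u) \ =
  \sum_{\substack{w \leq z_1^\vee \\ w/u(-1) \text{ rook strip}}}
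  (-1)^{\ell(w/u(-1))}\, \cO^w
  \qquad \text{for } u \geq z_1 \,.
\]
In view of the proof of Lemma~\ref{lemma:nbhd}, the following identity
is an instance of Rota's theorem on M\"obius functions and Galois
connections \cite{rota}.  We check it directly.

\begin{lemma}\label{lemma:theta}
  We have $\psi\,\theta_0 = \theta_1$.
\end{lemma}
\begin{proof}
  If $u \not\geq z_1$, then $u \neq w(1)$ for all $w \in W^P$.  By
  \eqref{eqn:dual} we get
  $\chi(\psi\theta_0(\cO^u) \cdot \cO_w) = \chi(\theta_0(\cO^u) \cdot
  \cO_{w(1)}) = 0$
  for all $w$, so $\psi\theta_0(\cO^u)=0$.  If $u \geq z_1$, then
  Lemma~\ref{lemma:nbhd} gives
  \[
    \psi\theta_0(\cO^u) \ = \ \sum_{v \geq u} \mu(u,v)\, \cO^{v(-1)}
    \ = \sum_{u(-1) \leq w \leq z_1^\vee} \mu(u(-1),w)\, \cO^w \,,
  \]
  which is $\theta_1(\cO^u)$ by Lemma~\ref{lemma:rook}.
\end{proof}

\begin{thm}[Buch, Chaput, Mihalcea, and Perrin]\label{thm:main}
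  For every cominuscule variety $X = G/P$ and every $u \in W^P$, the
  identity
  \[
    J \star \cO^u \ = \ J_u\, \theta_0(\phi(\cO^u)) \, - \,
    J_u\, q\, \theta_1(\phi(\cO^u))
  \]
  holds in $\QK_T(X)$.
\end{thm}
\begin{proof}
  Corollary~\ref{cor:product} and Theorem~\ref{thm:classical} give
  $J \star \cO^u = J_u\, (1-q\psi)\, \theta_0(\phi(\cO^u))$.  Now
  apply Lemma~\ref{lemma:theta}.
\end{proof}

\begin{example}
  Let $X$ be the quadric of dimension three, of type $\mathrm{B}_2$,
  with $\ga = \varepsilon_1-\varepsilon_2$ and short simple root
  $\varepsilon_2$.  Then $W^P$ is a chain $u_0<u_1<u_2<u_3$, with
  weights $u_i\,\om$ equal to $\varepsilon_1$, $\varepsilon_2$,
  $-\varepsilon_2$, $-\varepsilon_1$.  We have $z_1 = u_2$,
  $z_1^\vee = u_1$, and
  $\phi(\cO^{u_1}) = \cO^{u_1} - e^{-\varepsilon_2}\cO^{u_2}$, so
  \[
    J \star \cO^{u_1} =
    e^{\varepsilon_2-\varepsilon_1}(\cO^{u_1}-\cO^{u_2})
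    - e^{-\varepsilon_1}(\cO^{u_2}-\cO^{u_3})
    + q\, e^{-\varepsilon_1}(1-\cO^{u_1}) \,.
  \]
\end{example}

\section{Factorization of rational curves}\label{sec:geom}

\subsection{The highest root vector}

It remains to prove Theorem~\ref{thm:geom}.  From
Section~\ref{sec:comin} we use only the equality $(\om,\rho^\vee)=1$
and the definition of $z_1$.  Set $\fg = \Lie(G)$, let $E \in \fg$ be
a root vector for $\rho$, and let $x \in V$ be a highest weight
vector.

\begin{lemma}\label{lemma:E}
  {\rm(a)} We have $E^2=0$ on $V$.  In particular, $1+cE = \exp(cE)$
  preserves $X$ for every $c \in \C$.\smallskip

  \noindent{\rm(b)} We have $Ex=0$ and $E(\fg.x) \subset \C x$.
  \smallskip

  \noindent{\rm(c)} A point $[y] \in X$ satisfies $Ey \in \C^* x$ if
  and only if it lies in the cell $Bz_1.P$.
\end{lemma}
\begin{proof}
  Since $|(u\om,\rho)| = |(\om,u^{-1}\rho)| \leq (\om,\rho) = 1$ for
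  $u \in W$, every weight $\la$ of $V$ satisfies
  $|(\la,\rho)| \leq 1$.  The operator $E^2$ raises $(\la,\rho)$ by
  four, which proves (a).  As $\rho$ is the highest root, we have
  $[E,\fg] \subset \Lie(B)$.  Thus $E\xi x = [E,\xi]x \in \C x$ for
  $\xi \in \fg$, which proves (b).  The lines $\C E$ and $\C x$ are
  $B$-stable, so it suffices to check (c) when $[y] = u.P$ with
  $u \in W^P$.  In this case $Ey \in \C^*x$ implies that
  $u\om = \om-\rho$, that is, $u = z_1$.  Conversely, choose
  $F \in \fg_{-\rho}$ with $[E,F] = \rho^\vee$.  Then $EFx = x$, and
  $Fx$ spans the extremal weight space of weight $z_1\om$.
\end{proof}

\subsection{Lowering the degree}

We write a point of $M_d^\circ$ as $[f]$, where $f \in V[t]$ is a
polynomial of degree exactly $d$, unique up to a scalar, such that
$f(t) \neq 0$ and $[f(t)] \in X$ for all $t \in \C$.  The value at
$\infty$ is given by the leading coefficient.  Fix $d \geq 1$ and set
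\[
  U \ = \ \{ [y] \in M_{d-1}^\circ \mid [y(0)] \in Bz_1.P \} \,.
\]
This is a dense open subset of $M_{d-1}(X_{z_1})$.

\begin{prop}\label{prop:factor}
  The rule
  \[
    ([y],c) \ \longmapsto \ [f] \,, \qquad f(t) = (t+cE)\, y(t) \,,
  \]
  defines an isomorphism from $U \times \C^*$ onto a dense open subset
  of $M_d(X_1)$.  It is $T$-equivariant when $T$ acts on $\C^*$
  through $\rho$, and it satisfies
  \[
    \ev_\infty([f]) = \ev_\infty([y]) \qquad\text{and}\qquad
    \ev_1([f]) = [\,y(1) + c\,Ey(1)\,] \,.
  \]
\end{prop}
\begin{proof}
  The polynomial $f$ has degree $d$ and the same leading coefficient
  as $y$.  For $t \neq 0$, the vector $f(t) = t \exp(cE/t)\, y(t)$ is
  non-zero and defines a point of $X$.  We also have
  $f(0) = cEy(0) \in \C^*x$ by Lemma~\ref{lemma:E}(c).  The rule
  therefore defines a morphism to $M_d^\circ \cap M_d(X_1)$, and the
  second sentence of the proposition is immediate.

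  Let $[f]$ be any point of $M_d^\circ \cap M_d(X_1)$.  Then $f$ is a
  curve in the punctured affine cone $G.x$ over $X$, with
  $f(0) \in \C^*x$, so its derivative $f'(0)$ lies in $\fg.x$.  By
  Lemma~\ref{lemma:E}(b) we can write
  \[
    E f'(0) \ = \ a\, f(0) \,,
  \]
  where $a$ is a regular function of $[f]$.  If $f = (t+cE)y$, then
  $Ef = tEy$, so $cEf'(0) = cEy(0) = f(0)$ and $a = 1/c$.  Conversely,
  assume that $a \neq 0$ and set $c = 1/a$.  In the expansion
  \[
    (t-cE)\, f(t) \ = \ -cEf(0) \,+\, t\,\big(f(0) - cEf'(0)\big)
    \,+\, \cdots
  \]
  the first two terms vanish.  Hence $y = t^{-2}(t-cE)f$ is a
  polynomial of degree $d-1$, and since $(t+cE)(t-cE)=t^2$, it is the
  unique solution to $f = (t+cE)y$.  For $t \neq 0$, the vector $y(t)$
  is non-zero and defines a point of $X$.  The equation
  $cEy(0) = f(0)$ shows that $y(0) \neq 0$.  Thus $[y(0)] \in X$ by
  continuity, and $[y] \in U$ by Lemma~\ref{lemma:E}(c).  We have
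  constructed an inverse morphism on the open set where $a \neq 0$.
  This set is non-empty because $U$ is, and it is dense because
  $M_d(X_1)$ is irreducible.
\end{proof}

\begin{example}
  Let $X = \bP^1$, with $1.P$ as the point at infinity.  Then
  Proposition~\ref{prop:factor} says that a rational function of
  degree $d$ with a simple pole at $0$ is the sum of its polar part
  $c/t$ and a function of degree $d-1$ that is regular at $0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
  For $[y] \in U$ the polynomial $Ey(t)$ is non-zero.  By rescaling
  $t$ we see that $Ey(1) \neq 0$ on a non-empty open subset of $U$.
  On this subset, Lemma~\ref{lemma:E}(a) shows that
  \[
    L([y]) \ = \ \bP\big(\Span\{y(1),\, Ey(1)\}\big)
  \]
  is a line contained in $X$.  This defines a $T$-equivariant rational
  map $L : M_{d-1}(X_{z_1}) \dashrightarrow \Gr(2,V)$.  Let $N$ be an
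  equivariant projective resolution of the closure of its graph, and
  let $r : N \to X$ be the map induced by $\ev_\infty$.  The universal
  line over $\Gr(2,V)$ pulls back to a $\bP^1$-bundle $\pi : Z \to N$,
  equipped with a map $p : Z \to X$ that embeds each fiber as a line.

  The map $([y],c) \mapsto ([y],\, [y(1)+cEy(1)])$ is an equivariant
  birational map from $U \times \C^*$ to $Z$.  By
  Proposition~\ref{prop:factor} we obtain an equivariant birational
  map $Z \dashrightarrow M_d(X_1)$ that identifies $(p,r\pi)$ with
  $(\ev_1,\ev_\infty)$.  Apply \eqref{eqn:birat} to these two maps to
  $X \times X$.  Together with the projection formula, this gives
  \[
    \sigma \odot_d \cO_1 \ = \ r_*\, \pi_*\, p^* \sigma
    \qquad \text{for all } \sigma \in K^T(X) \,.
  \]
  Since $\cO_{\bP^1}(-1)$ has no cohomology, we have $\pi_* p^* h = 0$
  and hence $h \odot_d \cO_1 = 0$.  Since $\pi_*[\cO_Z] = [\cO_N]$,
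  another application of \eqref{eqn:birat} gives
  $\psi_d(\cO_1) = r_*[\cO_N] = \psi_{d-1}(\cO_{z_1})$.  Finally, for
  $d=1$ we have $M_0(X_{z_1}) = X_{z_1}$, so
  $\Gamma_1(X_1) = \ev_\infty(M_1(X_1)) = r(N) = X_{z_1}$.
\end{proof}

\begin{remark}
  The proofs of Theorem~\ref{thm:geom} and Corollary~\ref{cor:product}
  apply to every maximal parabolic subgroup with $(\om,\rho^\vee)=1$,
  for example to all symplectic Grassmannians.  For these varieties we
  thus obtain a direct geometric proof of the divisor axiom of
  \cite{lnsx}, in the form $\cO^{s_\ga} \odot_d \tau = \psi_d(\tau)$
  for $d \geq 1$.
\end{remark}

\end{document}
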